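# A short proof that the minimal non-Helly circular-arc graphs are the essential obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safe proved that the minimal circular-arc graphs that are not Helly circular-arc graphs are exactly the essential obstacles. His proof starts from the obstacle theorem of Joeris, Lin, McConnell, Spinrad and Szwarcfiter and continues with a long case analysis. We give a short proof from the definitions, which proves the obstacle theorem along the way. One lemma, about a model with as few non-Helly cliques as possible, shows both that essential obstacles must occur and that they are minimal.

## 1. The theorem

Graphs are finite and simple. Cliques are nonempty and need not be maximal. A *model* of a graph $G$ assigns an arc $A_v$ of a circle to each vertex $v$, so that distinct vertices are adjacent exactly when their arcs meet. A clique is *bad* in a model if its arcs have no common point. A graph is a *circular-arc graph* if it has a model. It is a *Helly circular-arc graph*, or *HCA*, if it has a model with no bad clique. Both classes are closed under taking induced subgraphs.

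A vertex $y$ *misses* a vertex $v$ if they are distinct and nonadjacent. Given a clique $Q$, let $M(y)$ be the set of vertices of $Q$ that $y$ misses. A *link* for a pair $\{v,v'\}$ of distinct vertices of $Q$ is either

- a set $\{w\}$ with $M(w)=\{v,v'\}$, or
- a set $\{u,z\}$ of two adjacent vertices with $M(u)=\{v\}$ and $M(z)=\{v'\}$.

An *obstacle* is a graph with vertex set $Q\cup W_1\cup\dots\cup W_k$, where $Q=\{v_1,\dots,v_k\}$ is a clique of size $k\ge3$ and $W_i$ is a link for $\{v_i,v_{i+1}\}$. Indices are taken modulo $k$, and links may overlap. We call $Q$ the *core* and the other vertices *witnesses*. The obstacle is *essential* if it has such a description satisfying:

> **(E)** For any two adjacent witnesses $y,y'$, either one of $M(y),M(y')$ contains the other, or $\{y,y'\}=W_i$ for some $i$.

These are the definitions in [5], where the $W_i$ are called witness enumerations and the edges allowed by (E) are called valid.

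**Theorem** (Safe [5, Theorem 2]). *The following are equivalent for a graph $G$.*

1. *$G$ is a circular-arc graph that is not HCA, and every proper induced subgraph of $G$ is HCA.*
2. *$G$ is an essential obstacle.*

### Previous work

Gavril [2] introduced HCA graphs. Lin and Szwarcfiter [4] and Joeris, Lin, McConnell, Spinrad and Szwarcfiter [3] proved the *obstacle theorem*: a circular-arc graph is HCA if and only if it has no induced obstacle. Obstacles need not be minimal, and need not be circular-arc graphs. Derbisz and Krawczyk [1] used PQM-trees to reprove a related result of [4], that either all or none of the normalized models of a circular-arc graph have the Helly property.

The only previous proof of the Theorem that I know is Safe's. It assumes the obstacle theorem and has two further parts.

- **Reduction to an essential obstacle** [5, Lemmas 3 and 5–7, Theorem 8]. Edges violating (E) are classified as inner shortcuts, outer shortcuts and covers. Covers require a case analysis that changes the core and involves six auxiliary forbidden graphs.
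- **Minimality** [5, Lemma 9]. A model is defined by cases and seven families of maximal cliques are checked. A Helly model is then exhibited for each type of deleted vertex.

### What is new

The contribution is a proof of the full Theorem that assumes no earlier result. It makes three simplifications.

1. We keep a geometric fact that is lost when the obstacle theorem is used as a black box: two adjacent vertices can together miss at most two core vertices, and these are consecutive (Lemma 2(a)). Inner shortcuts and covers therefore never arise, and no auxiliary graphs are needed.
2. Minimality follows from a second application of the same lemma. We construct no Helly models for vertex-deleted subgraphs.
3. We build the model of an essential obstacle from a cyclic order of its witnesses. It has one rule for witnesses and one for core vertices, and its verification needs no list of maximal cliques.

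Several ideas are inherited. Finding witnesses as the arcs that block the extension of other arcs comes from [3, 4]. Lemma 1 is the easy half of the obstacle theorem, and its proof is in the spirit of Gavril's circular ordering of cliques. The exchange in Lemma 3 is Safe's removal of an outer shortcut. The idea of a model in which only the core is bad is also Safe's. The algorithms of [5] and its results on claw-free graphs are separate statements and are not treated here.

## 2. Preliminaries

An *arc* is a nonempty connected subset of the circle. We write $[p,q]$ for the closed clockwise arc from $p$ to $q$, with $[p,p]=\{p\}$. An arc containing $p$ and $q$ contains $[p,q]$ or $[q,p]$.

We may assume that the arcs of a model are closed whenever convenient. Indeed, mark one common point of every clique that has one, and shrink each arc to a closed arc, other than the whole circle, containing the same marked points. This changes neither the graph nor the set of bad cliques. The same is true if these arcs are then enlarged slightly to open arcs. So the usual conventions about arcs all define the same two classes.

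In an obstacle, let $a_i$ be the unique vertex of $W_{i-1}$ that misses $v_i$, and let $b_i$ be the unique vertex of $W_i$ that misses $v_i$. Thus $W_i=\{b_i,a_{i+1}\}$. It may happen that $a_i=b_i$ or that $b_i=a_{i+1}$. We record two immediate facts.

**(F1)** The only witnesses that miss $v_i$ are $a_i$ and $b_i$. They lie in no $W_j$ with $j\notin\{i-1,i\}$.

**(F2)** The vertices $b_1,\dots,b_k$ are distinct, because $M(b_i)$ is $\{v_i\}$ or $\{v_i,v_{i+1}\}$ and $k\ge3$. So an obstacle has at least $k$ witnesses and at least six vertices.

**Lemma 1.** *No obstacle is HCA.*

*Proof.* Suppose an obstacle has a model with no bad clique. Let $q$ be a common point of $Q$, and let $p_i$ be a common point of the clique $W_i\cup(Q\setminus\{v_i,v_{i+1}\})$. Then $p_i\notin A_{v_j}$ exactly when $j\in\{i,i+1\}$, so the points $q,p_1,\dots,p_k$ are distinct.

The complement of $A_{v_i}$ is an arc containing $p_{i-1}$, $p_i$ and none of the other points. Hence, in the cyclic order of these $k+1$ points, the two neighbours of each $p_i$ are $p_{i-1}$ and $p_{i+1}$. This leaves no neighbour for $q$, a contradiction. ∎

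## 3. Finding an essential obstacle

Call a model of $G$ *optimal* if no model of $G$ has fewer bad cliques.

**Lemma 2.** *Let $Q$ be an inclusion-minimal bad clique in an optimal model of $G$. Then $k=|Q|\ge3$, and $Q$ can be numbered $v_1,\dots,v_k$ so that:*

**(a)** *for every edge $yy'$ of $G$ there is an $i$ with $M(y)\cup M(y')\subseteq\{v_i,v_{i+1}\}$;*

**(b)** *every pair $\{v_i,v_{i+1}\}$ has a link in $G$.*

*Proof.* Take the arcs to be closed. Cliques of size at most two are not bad, so $k\ge3$. For each $v\in Q$ choose a common point of $Q\setminus\{v\}$. This point lies outside $A_v$, so the chosen points are distinct. Call them $x_1,\dots,x_k$ in clockwise order, and number $Q$ so that
$$x_i\in A_{v_j}\iff i\ne j .$$
Put $S_i=[x_i,x_{i+1}]$. If $j\notin\{i,i+1\}$, then $A_{v_j}$ contains $x_i$ and $x_{i+1}$ but not $x_j$, so it contains $S_i$. Therefore
$$A_y\cap S_i\neq\emptyset\quad\Longrightarrow\quad M(y)\subseteq\{v_i,v_{i+1}\}. \tag{1}$$
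The arcs of two adjacent vertices share a point, and this point lies in some $S_i$. This proves (a).

For (b) we may take $i=1$. Order $S_1$ from $x_1$ to $x_2$, and recall that $x_1\in A_{v_2}$ and $x_2\in A_{v_1}$. Given $p\in S_1$, try to extend $A_{v_2}$ by $[x_1,p]$ and $A_{v_1}$ by $[p,x_2]$. This gives $Q$ the common point $p$, and no clique loses a common point. By optimality, the result is not a model of $G$, so the arcs of two nonadjacent vertices now meet. Hence $S_1$ is the union of the closed sets
$$
\begin{aligned}
Z&=\{p\in S_1:\ [x_1,p]\text{ meets the arc of a vertex that misses }v_2\},\\
U&=\{p\in S_1:\ [p,x_2]\text{ meets the arc of a vertex that misses }v_1\}.
\end{aligned}
$$
Neither set is all of $S_1$, since $x_1\notin Z$ and $x_2\notin U$. As $S_1$ is connected, the two sets intersect. So there are points $s\le t$ of $S_1$, a vertex $z$ missing $v_2$ with $s\in A_z$, and a vertex $u$ missing $v_1$ with $t\in A_u$.

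If $u$ or $z$ misses both $v_1$ and $v_2$, then by (1) it forms a link on its own. Otherwise (1) gives $M(u)=\{v_1\}$ and $M(z)=\{v_2\}$. Then $u$ is adjacent to $v_2$, so $A_u\cup A_{v_2}$ is an arc. This arc contains $x_1$ and $t$. It avoids $x_2$, because $x_2\in A_{v_1}\setminus A_{v_2}$ and $u$ misses $v_1$. It therefore contains $[x_1,t]$, and in particular $s$. Since $z$ misses $v_2$, we have $s\notin A_{v_2}$, so $s\in A_u$. Thus $u$ and $z$ are adjacent, and $\{u,z\}$ is a link. ∎

**Lemma 3.** *Every circular-arc graph that is not HCA contains an induced essential obstacle.*

*Proof.* Apply Lemma 2 to a minimal bad clique $Q$ of an optimal model. Choose links $W_i$ for the pairs $\{v_i,v_{i+1}\}$ so that $W=W_1\cup\dots\cup W_k$ is as small as possible. Then $Q\cup W$ induces an obstacle. We verify (E).

Let $y,y'\in W$ be adjacent, with $M(y)$ and $M(y')$ incomparable. By Lemma 2(a), we may assume that $M(y)=\{v_i\}$ and $M(y')=\{v_{i+1}\}$ for some $i$. So $\{y,y'\}$ is a link for $\{v_i,v_{i+1}\}$.

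Suppose $y\neq b_i$. By (F1), $a_i=y\ne b_i$, so $W_i$ is the only chosen link containing $b_i$. Also $b_i\neq y'$, since $y'$ does not miss $v_i$. Replacing $W_i$ by $\{y,y'\}$ therefore removes $b_i$ from $W$ and adds nothing, a contradiction. Hence $y=b_i$. Symmetrically $y'=a_{i+1}$, and so $\{y,y'\}=W_i$. ∎

## 4. A model of an essential obstacle

**Lemma 4.** *Let $G$ be an obstacle whose core $Q$ and links $W_1,\dots,W_k$ satisfy (E). Then $G$ is a circular-arc graph. If $G$ has more than six vertices, it has a model in which no clique other than $Q$ is bad.*

*Proof.* Consider the cyclic sequence
$$a_1,\ b_1,\ a_2,\ b_2,\ \dots,\ a_k,\ b_k .$$
A witness $y$ with $M(y)=\{v_i\}$ occurs only as $a_i$, as $b_i$, or as both. A witness with $M(y)=\{v_i,v_{i+1}\}$ occurs exactly as $b_i$ and $a_{i+1}$. Merging equal consecutive terms therefore gives a cyclic order of the witnesses. Their number $m$ satisfies $m\ge k\ge3$ by (F2).

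*Adjacent witnesses are consecutive in this order.* Indeed, by (E), either they form some $W_i=\{b_i,a_{i+1}\}$, or they both miss some $v_i$. In the latter case they are $a_i$ and $b_i$, by (F1).

Place the witnesses on the circle as distinct points in this order. They divide it into $m$ closed arcs, which we call *sides*. Let $J_i$ be the side joining $a_i$ and $b_i$, or the single point $a_i$ if $a_i=b_i$. Define the arcs by two rules.

- For a witness $y$, start with the point $y$. For each witness $y'$ adjacent to $y$, extend it up to and including the midpoint of the side $yy'$. The result is $A_y$.
- For a core vertex $v_i$, let $A_{v_i}$ be the complement of $A_{a_i}\cup J_i\cup A_{b_i}$.

The union in the second rule is connected and omits every witness other than $a_i,b_i$, so its complement is an arc. By construction and (F1), nonadjacent vertices receive disjoint arcs.

We claim that every clique $K\neq Q$ with at most two witnesses has a common point.

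*Case 1: $K$ contains a witness.* If it contains just one, let $p$ be that witness. If it contains two, let $p$ be the midpoint of the side joining them. The arcs of the witnesses in $K$ contain $p$. If $p\in A_{a_i}\cup J_i\cup A_{b_i}$, then $a_i$ or $b_i$ belongs to $K$, so $v_i\notin K$. Thus the arcs of the core vertices in $K$ also contain $p$.

*Case 2: $K\subseteq Q\setminus\{v_i\}$ for some $i$.* If some witness $y$ has $M(y)=\{v_i\}$, apply Case 1 to $K\cup\{y\}$. Otherwise $M(a_i)=\{v_{i-1},v_i\}$ and $M(b_i)=\{v_i,v_{i+1}\}$. Then $a_i$ and $b_i$ are distinct, and nonadjacent by (E). So the midpoint of $J_i$ lies in no witness arc. It lies in no $J_j$ with $j\ne i$, since $v_i$ is the only core vertex missed by both $a_i$ and $b_i$. Hence it lies in $A_{v_j}$ for every $j\neq i$.

This proves the claim. Since $|Q|\ge3$, the claim applies to every edge, so we have a model of $G$. Finally, if some clique contains three witnesses, they are pairwise consecutive. Then $m=3$, so $k=3$ and $G$ has exactly six vertices. ∎

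## 5. Proof of the Theorem

**1 ⇒ 2.** By Lemma 3, $G$ contains an induced essential obstacle. This subgraph is not HCA by Lemma 1, so it is all of $G$.

**2 ⇒ 1.** Fix a core $Q$ and links $W_1,\dots,W_k$ satisfying (E). By Lemmas 4 and 1, $G$ is a circular-arc graph that is not HCA. It remains to show that $G-x$ is HCA for every vertex $x$.

Suppose that $G-x$ is not HCA. By Lemma 3 and (F2), it has at least six vertices. So Lemma 4 gives a model of $G$ in which only $Q$ can be bad. Delete $A_x$. Every model of $G-x$ has a bad clique, so $x\notin Q$, and the remaining model is optimal, with $Q$ as its only bad clique. By Lemma 2(b), $G-x$ contains links for $k$ different pairs of vertices of $Q$. A link determines its pair, so these are $k$ different links.

However, $W_1,\dots,W_k$ are the only links in $G$ for pairs of vertices of $Q$. A vertex missing two core vertices forms some $W_i$, by the definition of an obstacle. A two-vertex link is some $W_i$, by (E). The witness $x$ belongs to at least one $W_i$, so $G-x$ contains at most $k-1$ links. This contradiction completes the proof. ∎

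Lemmas 1 and 3 also give the obstacle theorem of [3, 4].
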